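\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}

\newcommand{\cC}{\mathscr{C}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\uA}{\underline{A}}
\newcommand{\Lt}{\otimes^{\mathrm{L}}}
\newcommand{\fmod}{\operatorname{mod}}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\mrig}{mrig}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\Ho}{H}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
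\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Observation}[Lemma]{Observation}

\begin{document}
\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title[Faithful actions of green groupoids]{Green groupoids, torsion-free classes, and faithful derived Picard actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J\o rgensen and Yakimov made the green groupoid of an algebraic 2-Calabi--Yau category act by derived equivalences. They proved that the action is faithful when the $g$-vector fans are hyperplane arrangements and a finite presentation condition holds.

We give a short proof of their theorem. The zeroth homology of the tilting complex of a positive path defines a torsion-free class, and this class determines the first factor of the greedy normal form of the path. For faithfulness, the argument needs only that there are finitely many basic maximal rigid objects, so it also covers the cluster categories of Dynkin type. We also give a short proof of their criterion for the $g$-vector fans to be hyperplane arrangements.
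\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Since the work of Seidel and Thomas \cite{ST}, many actions of braid groups and related groupoids on derived categories have been shown to be faithful. The following results are closest to this paper.

{\bf Algebraic geometry:} Brav and Thomas \cite{BT} treated spherical twists on resolutions of Kleinian singularities, using the Garside normal form. Hirano and Wemyss \cite{HW} simplified the argument by means of torsion pairs and extended it to 3-fold flops. August \cite{Au} treated contraction algebras.

{\bf Representation theory:} Qiu and Woolf \cite{QW} treated Ginzburg algebras of Dynkin quivers, and found Garside structures on the associated cluster mutation categories. Aihara and Mizuno \cite{AM} and Mizuno and Yang \cite{MY} classified tilting and silting objects over (derived) preprojective algebras of Dynkin type by braid groups.

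{\bf 2-Calabi--Yau categories:} J\o rgensen and Yakimov \cite{JY} carried the method of \cite{HW} over to arbitrary Frobenius models. Our purpose is to simplify the proofs of their Theorems A and B.

{\bf Assumptions.} Let $\cC$ be a Hom-finite 2-Calabi--Yau category with split idempotents and a non-zero maximal rigid object, and let $\cE$ be a Frobenius model of $\cC$; see Setup \ref{setup}. The set $\mrig\cC$ represents the basic maximal rigid objects.

{\bf The groupoids.} Two groupoids have $\mrig\cC$ as their set of objects. The green groupoid $\cG_\cC$ is generated by mutations, with parallel green paths identified. The morphisms of the derived Picard groupoid $\cP_\cE$ are two-sided tilting complexes between the algebras $\cE(m,m)$. Condition [hyper] says that each $g$-vector fan of $\cC$ consists of the chambers of a finite hyperplane arrangement.

{\bf Theorem A} (=Theorems \ref{thm:action}, \ref{thm:Deligne}, and \ref{thm:faithful}).
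\begin{enumerate}
\item {\em There is a unique functor $G:\cG_\cC\to\cP_\cE$ which fixes the objects and sends each mutation $m\to m^*$ to $\cE(m,m^*)$. It sends each green path from $m$ to $n$ to $\cE(m,n)$.}
\item {\em If {\rm [hyper]} holds, then $\mrig\cC$ is finite, and $\cG_\cC$ is isomorphic to the Deligne groupoid of each of the arrangements.}
\item {\em If $\mrig\cC$ is finite, then $G$ is faithful.}
\end{enumerate}

This contains \cite[thm.\ A]{JY}. There, faithfulness is proved under [hyper] together with the condition [fp] that finitely generated $\cC(m,m)$-modules are finitely presented over $\cE(m,m)$. Part (iii) needs neither. The question of faithfulness for cluster categories is raised in \cite[sec.\ 0]{JY}, and part (iii) answers it in Dynkin type. We make no claim about faithfulness when $\mrig\cC$ is infinite.

{\bf Theorem B} (=Theorem \ref{thm:B}; see \cite[thm.\ B]{JY}).
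{\em Suppose that $\mrig\cC$ is finite and that $\Sigma^2n\cong n$ for each rigid object $n$. Then {\rm [hyper]} holds with simplicial arrangements, and the Cartan matrix of $\cC(\ell,\ell)$ is symmetric and positive definite for each $\ell\in\mrig\cC$.}

{\bf The method.} The proofs of faithfulness in \cite{HW} and \cite{JY} start from Deligne's normal form for galleries. They follow simple modules through the derived equivalences and determine the extreme degree in which homology appears. We look only at degree zero, in three steps.

First, the silting order is a statement about factorisations: $m\geqslant n$ with respect to $\ell$ if and only if each morphism $\ell\to n$ factors through $\add m$. This relation is invariant under the rotation $(\ell,m,n)\mapsto(m,n,\Sigma\ell)$, which yields the identities we need among green paths.

Second, a green path from $\ell$ to $m$ gives the left exact functor $\Hom(\cC(\ell,m),-)$ between categories of finite dimensional modules. Its kernel is a torsion-free class which determines $m$.

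Third, in a greedy factorisation of a positive path, the kernel of each such functor meets the image of the preceding one only in zero. So the composite has the same kernel as the first functor. Hence the tilting complex determines the first factor, which can then be cancelled.

This replaces the homological estimates of \cite[secs.\ 9, 10, and app.\ A]{JY}, and it uses no geometry of chambers. For Theorem B, an Euler form identifies the $g$-vector fans linearly with each other, and sign-coherence then shows that no wall cuts a cone. This replaces the induction by Calabi--Yau reduction in \cite[sec.\ 11]{JY}.

{\bf Sources.} Apart from textbook material, the proofs rely only on Theorems \ref{thm:ZZ} and \ref{thm:Rickard}. Several ingredients are known, and we reprove them to keep the paper self-contained. Greedy normal forms and the passage to fractions go back to Garside \cite{G} and Deligne \cite{D}. The use of torsion pairs for faithfulness is due to \cite{HW}, and our torsion-free classes are those of $\tau$-tilting theory \cite{AIR}. The rotation is akin to the Rotation Lemma for maximal green sequences \cite{BHIT}. Further credits are given where they apply.

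\section{Setup}

\begin{Setup}\label{setup}
The following are fixed throughout.
\begin{enumerate}
\item $k$ is an algebraically closed field.
\item $\cE$ is a $k$-linear Frobenius category with an object $r$ such that the projective-injective objects are the summands of finite sums of copies of $r$.
\item The stable category $\cC$ of $\cE$, with suspension $\Sigma$, is Hom-finite, has split idempotents, and has a non-zero maximal rigid object. It is 2-Calabi--Yau: $\cC(x,y)$ is naturally dual to $\cC(y,\Sigma^2x)$.
\end{enumerate}
Modules are right modules, $\fmod$ denotes finite dimensional modules, and $\add$ is formed in $\cC$.
\end{Setup}

\begin{Definition}[Maximal rigid objects]
An object $\ell\in\cC$ is {\em rigid} if $\cC(\ell,\Sigma\ell)=0$. It is {\em maximal rigid} if, in addition, $\ell\oplus x$ is rigid only for $x\in\add\ell$. The set $\mrig\cC$ contains one object from each isomorphism class of basic maximal rigid objects of $\cC$, chosen to have $r$ as a direct summand in $\cE$. For $\ell\in\mrig\cC$ we put
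\[
A_\ell=\cE(\ell,\ell),\qquad \uA_\ell=\cC(\ell,\ell).
\]
When $\Sigma\ell$ is used as an element of $\mrig\cC$, we mean the chosen representative.
\end{Definition}

\begin{Theorem}[{Zhou--Zhu \cite[cors.\ 2.5 and 3.3]{ZZ}}]\label{thm:ZZ}
Let $\ell\in\mrig\cC$.
\begin{enumerate}
\item Each rigid object $n$ lies in a triangle $u_1\to u_0\to n\to\Sigma u_1$ with $u_i\in\add\ell$.
\item If $\ell\cong x\oplus\widetilde\ell$ in $\cC$ with $x$ indecomposable, then exactly one $\ell^*\neq\ell$ in $\mrig\cC$ has the form $x^*\oplus\widetilde\ell$ with $x^*$ indecomposable. It is the {\em mutation} of $\ell$ at $x$.
\end{enumerate}
\end{Theorem}

We call the triangle in (i) an {\em $\ell$-resolution} of $n$. Rotating an $\ell$-resolution of $\Sigma n$ gives an {\em $\ell$-coresolution} $n\to u^0\to u^1\to\Sigma n$ with $u^i\in\add\ell$. Since $\ell$ is rigid, $u_0\to n$ is a right $\add\ell$-approximation and $n\to u^0$ is a left $\add\ell$-approximation.

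\begin{Theorem}[{see \cite[secs.\ 3 and 4]{R} and \cite[8.1.4]{K}}]\label{thm:Rickard}
Let $T$ be a module over a $k$-algebra $A$ with $\Ext^1_A(T,T)=0$. Suppose that there are exact sequences
\[
0\to P_1\to P_0\to T\to0,\qquad 0\to A\to T^0\to T^1\to0,
\]
where the $P_i$ are finitely generated projective and the $T^i$ are summands of finite sums of copies of $T$. Then the $\End_A(T)$-$A$-bimodule $T$ is a two-sided tilting complex, that is, it is invertible under the derived tensor product.
\end{Theorem}

\section{The derived Picard groupoid and the green groupoid}

The definitions in this section are those of \cite[secs.\ 2 and 3]{JY}.

\begin{Definition}[The derived Picard groupoid]
The objects of $\cP_\cE$ are the elements of $\mrig\cC$. A morphism $\ell\to m$ is an isomorphism class of two-sided tilting complexes of $A_m$-$A_\ell$-bimodules. Composition is the derived tensor product.
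\end{Definition}

\begin{Definition}[Silting order]
Let $\ell,m,n\in\mrig\cC$. An $\ell$-resolution of $m$ gives a complex
\[
P^\ell(m)=\big(\cC(\ell,u_1)\to\cC(\ell,u_0)\big)
\]
of projective $\uA_\ell$-modules with cokernel $\cC(\ell,m)$. We write $P^\ell(m)\geqslant P^\ell(n)$ if $\Hom\big(P^\ell(m),\Sigma P^\ell(n)\big)=0$ in the homotopy category. We write $>$ if, in addition, the two complexes are not isomorphic there.
\end{Definition}

\begin{Definition}[The green groupoid]
The quiver $\Gamma_\cC$ has vertex set $\mrig\cC$ and an arrow $m\to m^*$ for each mutation $m^*$ of $m$. A path $m_0\to\cdots\to m_t$, with $t\geqslant0$, is {\em green} if
\[
P^{m_0}(m_0)>P^{m_0}(m_1)>\cdots>P^{m_0}(m_t).
\]
The groupoid $\cG_\cC$ is the quotient of the free groupoid on $\Gamma_\cC$ in which green paths with the same source and target are identified. Composition is written from right to left.
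\end{Definition}

\section{Silting}\label{sec:silting}

In this section $\ell,m,n,p$ are elements of $\mrig\cC$, and all morphisms between them are taken in $\cC$.

\begin{Definition}[Betweenness]
We write $[\ell,m,n]$ if every morphism $\ell\to n$ factors through an object of $\add m$.
\end{Definition}

The next lemma is a variant of \cite[prop.\ 3.10]{Pl} and \cite[prop.\ 4.2]{JY}.

\begin{Lemma}\label{lem:order}
The following are equivalent.
\begin{enumerate}
\item $[\ell,m,n]$.
\item Every composite $\ell\to n\to\Sigma m$ is zero.
\item Every composite $\Sigma^{-1}m\to\ell\to n$ is zero.
\item $P^\ell(m)\geqslant P^\ell(n)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Since $m$ is rigid, (i) implies (ii) and (iii). Conversely, take an $m$-resolution $v_1\to v_0\to n\to\Sigma v_1$ and an $m$-coresolution $\ell\to v^0\to v^1\to\Sigma\ell$. Under (ii), each morphism $\ell\to n$ factors through $v_0$. Under (iii), it factors through $v^0$.

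(iii)$\Leftrightarrow$(iv): Rotate an $\ell$-resolution of $m$ to $\Sigma^{-1}m\xrightarrow{\varepsilon}u_1\to u_0\to m$. Since $P^\ell(n)$ has cokernel $\cC(\ell,n)$, the space $\Hom\big(P^\ell(m),\Sigma P^\ell(n)\big)$ is the cokernel of $\cC(u_0,n)\to\cC(u_1,n)$. This is isomorphic to the image of $\cC(\varepsilon,n)$. As $\varepsilon$ is a left $\add\ell$-approximation, the image consists of the morphisms $\Sigma^{-1}m\to n$ which factor through $\add\ell$.
\end{proof}

\begin{Proposition}\label{pro:between}
\hfill
\begin{enumerate}
\item $[\ell,\ell,m]$, $[\ell,m,m]$, and $[\ell,m,\Sigma\ell]$ always hold.
\item $[\ell,m,n]\;\Leftrightarrow\;[m,n,\Sigma\ell]$.
\item $[\ell,m,n]$ and $[\ell,n,p]$ $\;\Leftrightarrow\;$ $[\ell,m,p]$ and $[m,n,p]$.
\item For fixed $\ell$, setting $m\geqslant_\ell n$ when $[\ell,m,n]$ defines a partial order on $\mrig\cC$.
\end{enumerate}
\end{Proposition}

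\begin{proof}
(i) is clear, the last relation because $\cC(\ell,\Sigma\ell)=0$.

(ii): Condition (ii) of Lemma \ref{lem:order} for $(m,n,\Sigma\ell)$ is the suspension of condition (iii) for $(\ell,m,n)$.

(iii): Assume $[\ell,m,n]$ and $[\ell,n,p]$. Factoring twice gives $[\ell,m,p]$, so each relation $\geqslant_\ell$ is transitive. By (ii), the assumptions can be rewritten as $[n,\Sigma\ell,\Sigma m]$ and $[n,p,\Sigma\ell]$. Transitivity of $\geqslant_n$ gives $[n,p,\Sigma m]$, which is $[m,n,p]$ by (ii). This proves $\Rightarrow$. By (ii), the implication $\Leftarrow$ is the implication $\Rightarrow$ for $(m,n,p,\Sigma\ell)$.

(iv): Only antisymmetry remains. If $[\ell,m,n]$ and $[\ell,n,m]$, then $[m,n,m]$ by (iii). Applied to the identity of $m$, this gives $m\in\add n$, so $m=n$ by maximality.
\end{proof}

\begin{Observation}\label{obs:green}
A path $m_0\to\cdots\to m_t$ in $\Gamma_\cC$ is green if and only if $[m_0,m_{i-1},m_i]$ for each $i$. This follows from Lemma \ref{lem:order}; the inequalities are strict by antisymmetry, since $m_{i-1}\neq m_i$. In particular, each arrow is a green path.
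\end{Observation}

\begin{Definition}[Torsion-free classes]
Put
\[
\cK(\ell,m)=\{\,M\in\fmod\uA_\ell\mid\Hom_{\uA_\ell}(\cC(\ell,m),M)=0\,\}.
\]
This class is closed under submodules, and $\cK(\ell,\ell)=0$.
\end{Definition}

\begin{Lemma}\label{lem:K}
\hfill
\begin{enumerate}
\item If $\cK(\ell,m)=\cK(\ell,n)$, then $m=n$.
\item If $\cK(m,n)\cap\cK(m,p)\neq0$, then $m$ has a mutation $m^*$ with $[m,m^*,n]$ and $[m,m^*,p]$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i): Take an $\ell$-resolution $u_1\to u_0\to n$. A homomorphism $\cC(\ell,n)\to\cC(\ell,\Sigma m)$ is given by a morphism $u_0\to\Sigma m$ which vanishes on $u_1$, so it is induced by a morphism $n\to\Sigma m$. By Lemma \ref{lem:order}(ii),
\[
\cC(\ell,\Sigma m)\in\cK(\ell,n)\;\Leftrightarrow\;[\ell,m,n].
\]
In particular $\cC(\ell,\Sigma m)\in\cK(\ell,m)$. So $\cK(\ell,m)=\cK(\ell,n)$ implies $[\ell,m,n]$, and by symmetry $[\ell,n,m]$. Hence $m=n$.

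(ii): The intersection contains a simple module $S$. It is the top of $\cC(m,x)$ for an indecomposable summand $x$ of $m$. Let $m^*$ be the mutation at $x$. The projective cover of $\cC(m,n)$ is induced by a morphism $v\to n$ with $v\in\add m$, and every morphism $m\to n$ factors through $v$. Since $S$ is not a quotient of $\cC(m,n)$, the object $x$ is not a summand of $v$. Hence $v\in\add m^*$, which proves $[m,m^*,n]$. The same argument applies to $p$.
\end{proof}

\begin{Proposition}\label{pro:g}
Assume that $\mrig\cC$ is finite. For all $m,n$ there is a green path from $m$ to $n$. Its class $g(m,n)$ in $\cG_\cC$ satisfies
\begin{equation}\label{equ:g}
[\ell,m,n]\;\Rightarrow\; g(m,n)\,g(\ell,m)=g(\ell,n).
\end{equation}
\end{Proposition}

\begin{proof}
Put $m_0=m$. If $m_i\neq n$, then $\cK(m_i,n)\neq\cK(m_i,m_i)=0$ by Lemma \ref{lem:K}(i). So Lemma \ref{lem:K}(ii) provides a mutation $m_{i+1}$ of $m_i$ with $[m_i,m_{i+1},n]$. This builds a path $\mu$, which stops only when it reaches $n$.

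Let $\ell$ be any object with $[\ell,m,n]$. By Proposition \ref{pro:between}(iii), the relations $[\ell,m_i,n]$ and $[m_i,m_{i+1},n]$ imply $[\ell,m_i,m_{i+1}]$ and $[\ell,m_{i+1},n]$. By induction, $\mu$ is strictly decreasing for $\geqslant_\ell$.

Taking $\ell=m$ shows that $\mu$ is finite, hence ends at $n$, and is green. For general $\ell$, it follows that a green path from $\ell$ to $m$ followed by $\mu$ is green. This is \eqref{equ:g}.
\end{proof}

\section{Tilting}

\begin{Remark}[Lifting to $\cE$]\label{rmk:lift}
Let $m\in\mrig\cC$. Since $r$ is a summand of $m$, a morphism of $\cE$ which factors through $\add m$ in $\cC$ factors in $\cE$ through a finite sum of copies of $m$. Applied to identities, this shows that each $v\in\add m$ is a retract of such a sum in $\cE$. Hence $\cE(m,v)$ is a finitely generated projective $A_m$-module, and for each $y$ the natural maps
\begin{equation}\label{equ:Yoneda}
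\begin{aligned}
\cE(v,y)&\to\Hom_{A_m}\big(\cE(m,v),\cE(m,y)\big),\\
\cE(m,v)\otimes_{A_m}\cE(y,m)&\to\cE(y,v)
\end{aligned}
\end{equation}
are bijective.

Recall that $\cC(z,\Sigma x)\cong\Ext^1_\cE(z,x)$. So each triangle $x\to y\to z\to\Sigma x$ comes from a conflation $0\to x\to y'\to z\to0$ with $y'\cong y$ in $\cC$. The functor $\cE(w,-)$ is exact on this conflation if $\cC(w,\Sigma x)=0$, and $\cE(-,w)$ is exact on it if $\cC(z,\Sigma w)=0$.
\end{Remark}

Part (i) of the next result goes back to \cite[prop.\ 4]{Pa}, and part (ii) to \cite[thm.\ 4.6]{HW}. In this generality both are in \cite[sec.\ 5]{JY}.

\begin{Proposition}\label{pro:tilting}
Let $\ell,m,n\in\mrig\cC$.
\begin{enumerate}
\item The $A_m$-$A_\ell$-bimodule $\cE(\ell,m)$ is a two-sided tilting complex.
\item If $[\ell,m,n]$, then $\cE(m,n)\Lt_{A_m}\cE(\ell,m)\cong\cE(\ell,n)$ in the derived category of $A_n$-$A_\ell$-bimodules.
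\end{enumerate}
\end{Proposition}

\begin{proof}
(i): Put $T=\cE(\ell,m)$. Lift an $\ell$-resolution of $m$ and an $m$-coresolution of $\ell$ to conflations
\[
0\to u_1\to u_0\to m\to0,\qquad 0\to\ell\to v^0\to v^1\to0.
\]
The functor $\cE(\ell,-)$ is exact on both, and yields the two sequences in Theorem \ref{thm:Rickard}. By \eqref{equ:Yoneda}, $\Ext^*_{A_\ell}(T,T)$ is the cohomology of $\cE(u_0,m)\to\cE(u_1,m)$. Since $m$ is rigid, this map is surjective with kernel $\cE(m,m)$. So $\Ext^1_{A_\ell}(T,T)=0$, the canonical map $A_m\to\End_{A_\ell}(T)$ is bijective, and Theorem \ref{thm:Rickard} applies.

(ii): Lift an $m$-resolution of $n$ to a conflation $0\to v_1\to v_0\to n\to0$. Applying $\cE(m,-)$ gives a projective resolution of $\cE(m,n)$. By \eqref{equ:Yoneda}, the derived tensor product is computed by the upper part $\cE(\ell,v_1)\to\cE(\ell,v_0)$ of the sequence
\[
0\to\cE(\ell,v_1)\to\cE(\ell,v_0)\to\cE(\ell,n)\to0.
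\]
This sequence is left exact. It is also exact on the right: by $[\ell,m,n]$, each morphism $\ell\to n$ factors in $\cE$ through a sum of copies of $m$, and hence through $v_0$. So the derived tensor product is concentrated in degree $0$, and composition is an isomorphism of bimodules from $\cE(m,n)\otimes_{A_m}\cE(\ell,m)$ to $\cE(\ell,n)$.
\end{proof}

\section{The action of the green groupoid on derived categories}

\begin{Theorem}\label{thm:action}
There is a unique functor $G:\cG_\cC\to\cP_\cE$ which fixes the objects and sends each arrow $m\to m^*$ to $\cE(m,m^*)$. It sends each green path from $m$ to $n$ to $\cE(m,n)$.
\end{Theorem}

\begin{proof}
By Proposition \ref{pro:tilting}(i), the rule defines a unique functor on the free groupoid over $\Gamma_\cC$. Along a green path $m_0\to\cdots\to m_t$ we have $[m_0,m_{i-1},m_i]$ for each $i$. By Proposition \ref{pro:tilting}(ii) and induction, the path is sent to $\cE(m_0,m_t)$. This depends only on the endpoints, so the functor descends to $\cG_\cC$.
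\end{proof}

\section{The $g$-vector fan}\label{sec:fan}

This section proves Theorem A(ii). It is not used in Section \ref{sec:faithful}. Its two lemmas are known; see \cite[sec.\ 2]{DK} and \cite[sec.\ 6]{DIJ}.

\begin{Definition}[Indices and cones]
For $\ell\in\mrig\cC$, let $V_\ell$ be the split Grothendieck group of $\add\ell$ tensored with $\BR$. It has a basis given by the classes $[y]$ of the indecomposable summands $y$ of $\ell$.

Each $\ell$-resolution $u_1\to u_0\to n$ of a rigid object is the direct sum of a trivial triangle $u\xrightarrow{1}u\to0$ and the {\em minimal} resolution, in which $u_1\to u_0$ is a radical morphism. The latter is unique up to isomorphism and compatible with direct sums. So
\[
\ind_\ell(n)=[u_0]-[u_1]\in V_\ell
\]
is well defined. For $m\in\mrig\cC$, let $B^\ell(m)$ be the closed cone spanned by the indices of the indecomposable summands of $m$. These cones form the {\em $g$-vector fan} with respect to $\ell$. The positive orthant is $B^\ell_+=B^\ell(\ell)$.
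\end{Definition}

\begin{Lemma}[Sign-coherence]\label{lem:sign}
In the minimal $\ell$-resolution of a rigid object $n$, the terms $u_0$ and $u_1$ have no common indecomposable summand. Consequently, for $m\in\mrig\cC$, the cone $B^\ell(m)$ lies on one side of each coordinate hyperplane, and it equals $B^\ell_+$ only if $m=\ell$.
\end{Lemma}

\begin{proof}
Write the triangle as $\Sigma^{-1}n\xrightarrow{\varepsilon}u_1\xrightarrow{f}u_0\xrightarrow{q}n$, and let $h:u_1\to u_0$ be any morphism. Since $n$ is rigid, $qh\varepsilon=0$, so $qh$ factors through $f$. Since $q$ is an approximation, $qh=qaf$ for some $a:u_0\to u_0$. Hence $h=af+fb$ for some $b:u_1\to u_1$. So every $h$ is radical, which proves the first claim.

The minimal resolution of $m$ is the sum of those of its summands, so the claim about coordinate hyperplanes follows. If $B^\ell(m)=B^\ell_+$, then $u_1=0$ in this resolution. So $m\in\add\ell$, whence $m=\ell$.
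\end{proof}

\begin{Lemma}[Walls]\label{lem:wall}
Let $\ell,m\in\mrig\cC$.
\begin{enumerate}
\item The indices of the indecomposable summands of $m$ form a basis of $V_\ell$.
\item Let $m^*$ be the mutation of $m$ at $x$, and let $W$ be the hyperplane spanned by the indices of the other summands. The cones $B^\ell(m)$ and $B^\ell(m^*)$ share a facet in $W$ and lie on opposite sides of $W$. The cone $B^\ell_+$ lies on the same side as $B^\ell(m)$ if and only if $[\ell,m,m^*]$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i): For each indecomposable summand $y$ of $\ell$, rotate the minimal $m$-resolution of $\Sigma y$ to a coresolution $y\to v^0_y\to v^1_y\to\Sigma y$. Take an $\ell$-resolution $u_1\to u_0\to v^1_y$. The composite $u_0\to v^1_y\to\Sigma y$ is zero, so the octahedral axiom gives a triangle $u_1\to y\oplus u_0\to v^0_y\to\Sigma u_1$. Hence
\begin{equation}\label{equ:y}
[y]=\ind_\ell(v^0_y)-\ind_\ell(v^1_y).
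\end{equation}
So the indices in question span $V_\ell$, and $m$ has at least as many summands as $\ell$. By symmetry the two numbers agree, so the indices form a basis.

(ii): Let $c$ be the linear form which vanishes on $W$ and has value $1$ on $\ind_\ell(x)$. By \eqref{equ:y}, $c([y])$ is the multiplicity of $x$ in $v^0_y$ minus its multiplicity in $v^1_y$. Summing over $y$ gives a coresolution $\ell\to v^0\to v^1\to\Sigma\ell$. By Lemma \ref{lem:sign} for $\Sigma\ell$, one of the following holds.
\begin{itemize}
\item $x$ is not a summand of $v^1$. Then $c\geqslant0$ on $B^\ell_+$. Every morphism $m\to\Sigma\ell$ factors through $v^1\in\add m^*$. So $[m,m^*,\Sigma\ell]$, that is, $[\ell,m,m^*]$.
\item $x$ is not a summand of $v^0$. Then $c\leqslant0$ on $B^\ell_+$. Every morphism $\ell\to m$ factors through $v^0\in\add m^*$. So $[\ell,m^*,m]$.
\end{itemize}
By antisymmetry, exactly one of $[\ell,m,m^*]$ and $[\ell,m^*,m]$ holds. This proves the last claim. Applying that claim with $m$ and $m^*$ interchanged shows that exactly one of the two cones is on the side of $B^\ell_+$. Their common facet is spanned by the indices of their common summands.
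\end{proof}

\begin{Definition}[Condition {[hyper]} and the Deligne groupoid]
Condition [hyper] holds if, for each $\ell\in\mrig\cC$, the cones $B^\ell(m)$ are precisely the closed chambers of a finite hyperplane arrangement $\cH^\ell$ in $V_\ell$.

The quiver $\Gamma(\cH)$ of an arrangement has the chambers as vertices, and an arrow in each direction between chambers sharing a facet. A path in a quiver is {\em minimal} if no shorter path has the same endpoints. The {\em Deligne groupoid} of $\cH$ is the free groupoid on $\Gamma(\cH)$, with parallel minimal paths identified.
\end{Definition}

A path in $\Gamma(\cH)$ is minimal if and only if it crosses no hyperplane twice. Indeed, it must cross each hyperplane separating its endpoints, and a generic line segment crosses just these, once each.

\begin{Theorem}\label{thm:Deligne}
If {\rm [hyper]} holds, then $\mrig\cC$ is finite, and $\cG_\cC$ is isomorphic to the Deligne groupoid of $\cH^\ell$ for each $\ell\in\mrig\cC$.
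\end{Theorem}

\begin{proof}
By Lemma \ref{lem:wall}, the map $B^\ell:\Gamma_\cC\to\Gamma(\cH^\ell)$ sends the mutations of $m$ bijectively to the neighbours of $B^\ell(m)$. So it is a covering of a connected graph. The fibre over $B^\ell_+$ is $\{\ell\}$ by Lemma \ref{lem:sign}. Hence $B^\ell$ is an isomorphism, and $\mrig\cC$ is finite.

By Observation \ref{obs:green} and Lemma \ref{lem:wall}(ii), a path starting at $\ell$ is green if and only if each step of its image crosses a hyperplane away from the side of $B^\ell_+$. The image starts at $B^\ell_+$, so this means that no hyperplane is crossed twice, that is, the path is minimal. Since $\ell$ is arbitrary, the green paths of $\Gamma_\cC$ are exactly its minimal paths. So each isomorphism $B^\ell$ matches the relations of the two groupoids.
\end{proof}

\section{Faithfulness}\label{sec:faithful}

\begin{Setup}
In this section $\mrig\cC$ is finite, so the morphisms $g(m,n)$ of Proposition \ref{pro:g} are defined. A {\em chain of length $t$} is any sequence $(m_0,\dots,m_t)$ in $\mrig\cC$. Its {\em value} is
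\[
g(m_{t-1},m_t)\cdots g(m_1,m_2)\,g(m_0,m_1).
\]
Values of chains are called {\em positive} morphisms. A chain is {\em normal} if
\begin{equation}\label{equ:normal}
\cK(m_i,\Sigma m_{i-1})\cap\cK(m_i,m_{i+1})=0\quad\text{for }0<i<t.
\end{equation}
\end{Setup}

\begin{Lemma}\label{lem:normal}
Each chain has the same value as a normal chain of the same length.
\end{Lemma}

\begin{proof}
Among the chains with the given length and value, choose one with $m_1$ minimal for $\geqslant_{m_0}$. Keeping $m_1$, choose $m_2$ minimal for $\geqslant_{m_1}$, and so on.

Suppose that \eqref{equ:normal} fails at $i$. Lemma \ref{lem:K}(ii) gives a mutation $m^*$ of $m_i$ with $[m_i,m^*,\Sigma m_{i-1}]$ and $[m_i,m^*,m_{i+1}]$. The first relation says $[m_{i-1},m_i,m^*]$. By \eqref{equ:g},
\begin{align*}
g(m_i,m_{i+1})\,g(m_{i-1},m_i)&=g(m^*,m_{i+1})\,g(m_i,m^*)\,g(m_{i-1},m_i)\\
&=g(m^*,m_{i+1})\,g(m_{i-1},m^*).
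\end{align*}
So $m_i$ can be replaced by $m^*$, which is strictly smaller for $\geqslant_{m_{i-1}}$. This contradicts the choice of $m_i$.
\end{proof}

The next lemma is the main step.

\begin{Lemma}\label{lem:main}
If $\gamma$ is the value of a normal chain $(m_0,\dots,m_t)$ with $t\geqslant1$, then
\[
\cK(m_0,m_1)=\big\{\,M\in\fmod\uA_{m_0}\;\big|\;\Hom_{A_{m_0}}\big(\Ho_0G(\gamma),M\big)=0\,\big\}.
\]
In particular, $G(\gamma)$ determines $m_1$.
\end{Lemma}

\begin{proof}
For $\ell,m\in\mrig\cC$ and $M\in\fmod\uA_\ell$, put
\[
\Phi_{\ell,m}(M)=\Hom_{A_\ell}\big(\cE(\ell,m),M\big)=\Hom_{\uA_\ell}\big(\cC(\ell,m),M\big).
\]
The two spaces agree. Indeed, $r$ is a summand of $\ell$, so a morphism $\ell\to m$ through $r$ has the form $fa$ with $f\in\cE(\ell,m)$ and $a\in A_\ell$ factoring through $r$, and $a$ annihilates $M$. Thus $\Phi_{\ell,m}$ is a functor $\fmod\uA_\ell\to\fmod\uA_m$ with kernel $\cK(\ell,m)$.

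We have $[\ell,m,\Sigma\ell]$, so Proposition \ref{pro:tilting}(ii) and adjunction give $\Phi_{m,\Sigma\ell}\Phi_{\ell,m}\cong\Phi_{\ell,\Sigma\ell}$. The latter functor is zero because $\cC(\ell,\Sigma\ell)=0$. Hence
\begin{equation}\label{equ:image}
\Phi_{\ell,m}(M)\in\cK(m,\Sigma\ell)\quad\text{for all }M.
\end{equation}

Now put $M_0=M\in\fmod\uA_{m_0}$ and $M_i=\Phi_{m_{i-1},m_i}(M_{i-1})$. By Theorem \ref{thm:action}, $G(\gamma)$ is the derived tensor product of the bimodules $\cE(m_{i-1},m_i)$, so $\Ho_0G(\gamma)$ is their ordinary tensor product. By adjunction,
\[
\Hom_{A_{m_0}}\big(\Ho_0G(\gamma),M\big)\cong M_t.
\]
For $0<i<t$, the module $M_i$ lies in $\cK(m_i,\Sigma m_{i-1})$ by \eqref{equ:image}. If $M_{i+1}=0$, then $M_i$ also lies in $\cK(m_i,m_{i+1})$, so $M_i=0$ by \eqref{equ:normal}. Therefore $M_t=0$ if and only if $M_1=0$, which means $M\in\cK(m_0,m_1)$. The last assertion follows from Lemma \ref{lem:K}(i).
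\end{proof}

\begin{Lemma}\label{lem:fractions}
Each morphism of $\cG_\cC$ has the form $\delta^{-1}\pi$ with $\delta$ and $\pi$ positive.
\end{Lemma}

\begin{proof}
Put $\Delta_\ell=g(\ell,\Sigma\ell)$. By \eqref{equ:g} and Proposition \ref{pro:between}(i),
\[
\Delta_\ell=g(m,\Sigma\ell)\,g(\ell,m),\qquad \Delta_m=g(\Sigma\ell,\Sigma m)\,g(m,\Sigma\ell).
\]
Hence
\[
g(\ell,m)^{-1}=\Delta_\ell^{-1}g(m,\Sigma\ell),\qquad g(\ell,m)\,\Delta_\ell^{-1}=\Delta_m^{-1}g(\Sigma\ell,\Sigma m).
\]
Each morphism is a word in the $g(\ell,m)$ and their inverses. The first formula leaves only inverses of the form $\Delta_\ell^{-1}$, and the second moves them all to the left.
\end{proof}

\begin{Theorem}\label{thm:faithful}
If $\mrig\cC$ is finite, then $G:\cG_\cC\to\cP_\cE$ is faithful.
\end{Theorem}

\begin{proof}
First let $\pi$ and $\pi'$ be parallel positive morphisms with $G(\pi)=G(\pi')$. Since $g(m,m)$ is an identity, they are values of chains of a common length $t$. By Lemma \ref{lem:normal} we can take both chains to be normal.

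We prove $\pi=\pi'$ by induction on $t$, the case $t=0$ being trivial. By Lemma \ref{lem:main}, both chains begin with the same pair $(m_0,m_1)$. Deleting $m_0$ leaves two normal chains of length $t-1$. Their values are $\pi g(m_0,m_1)^{-1}$ and $\pi'g(m_0,m_1)^{-1}$, which have the same image under $G$. By induction these values agree, so $\pi=\pi'$.

Now let $\gamma$ and $\gamma'$ be any parallel morphisms with $G(\gamma)=G(\gamma')$. Write $\gamma^{-1}\gamma'=\delta^{-1}\pi$ by Lemma \ref{lem:fractions}. Then $\delta$ and $\pi$ are parallel and positive, and $G(\delta)=G(\pi)$. So $\delta=\pi$, whence $\gamma=\gamma'$.
\end{proof}

\section{$g$-vector fans and hyperplane arrangements}

The following lemma is also known; compare \cite[thm.\ 4.7]{As}.

\begin{Lemma}\label{lem:cover}
If $\mrig\cC$ is finite, then the cones $B^\ell(m)$ cover $V_\ell$.
\end{Lemma}

\begin{proof}
Their union $U$ is closed. Suppose that $\xi\notin U$. For generic $\eta\in B^\ell_+$, the segment from $\eta$ to $\xi$ avoids all faces of codimension at least $2$ of the cones. The last point $\zeta$ of the segment which lies in $U$ is not an interior point of $U$. So $\zeta$ lies in the relative interior of a facet of some $B^\ell(m)$. By Lemma \ref{lem:wall}(ii), it is then an interior point of $B^\ell(m)\cup B^\ell(m^*)$ for a mutation $m^*$, a contradiction.
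\end{proof}

The {\em Cartan matrix} of $\cC(\ell,\ell)$ is the matrix, in the standard basis of $V_\ell$, of the bilinear form given by $\langle[u],[u']\rangle=\dim\cC(u,u')$ for $u,u'\in\add\ell$. Deducing its positivity from the covering by cones follows \cite[sec.\ 11]{JY}; see also \cite[prop.\ 3.2]{Hi} for weakly symmetric algebras.

\begin{Theorem}\label{thm:B}
Suppose that $\mrig\cC$ is finite and that $\Sigma^2n\cong n$ for each rigid object $n$. Let $\ell\in\mrig\cC$.
\begin{enumerate}
\item The Cartan matrix of $\cC(\ell,\ell)$ is symmetric and positive definite.
\item The cones $B^\ell(m)$ are the closed chambers of a simplicial hyperplane arrangement. Thus {\rm [hyper]} holds, and Theorem \ref{thm:Deligne} applies.
\end{enumerate}
\end{Theorem}

\begin{proof}
For $n$ rigid and $y$ arbitrary, put
\[
\chi(n,y)=\dim\cC(n,y)-\dim\cC(n,\Sigma y).
\]
A triangle $y'\xrightarrow{f}y\to y''\to\Sigma y'$ gives an exact sequence with six Hom spaces in the middle,
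\[
0\to\Ker\cC(n,f)\to\cC(n,y')\to\cdots\to\cC(n,\Sigma y'')\to\Ker\cC(n,\Sigma^2f)\to0.
\]
The two kernels are isomorphic since $\Sigma^{-2}n\cong n$. So $\chi(n,-)$ is additive on triangles.

If $n$ and $n'$ are rigid, then the Calabi--Yau property shows that $\cC(n,n')$ is dual to $\cC(n',\Sigma^2n)\cong\cC(n',n)$, and that $\cC(n,\Sigma n')$ is dual to $\cC(n',\Sigma n)$. So $\chi$ is symmetric on rigid objects. On $\add\ell$ it agrees with $\langle-,-\rangle$. Taking $\ell$-resolutions of both arguments gives
\begin{equation}\label{equ:chi}
\chi(n,n')=\langle\ind_\ell(n),\ind_\ell(n')\rangle.
\end{equation}

(i): Symmetry has been shown. Let $0\neq\xi\in V_\ell$. By Lemma \ref{lem:cover}, $\xi=\sum_xa_x\ind_\ell(x)$ with $a_x\geqslant0$, where $x$ runs through the indecomposable summands of some $m\in\mrig\cC$. Since $m$ is rigid, \eqref{equ:chi} gives
\[
\langle\xi,\xi\rangle=\sum_{x,x'}a_xa_{x'}\dim\cC(x,x')>0.
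\]

(ii): Fix $m\in\mrig\cC$. By Lemma \ref{lem:wall}(i), there is a linear isomorphism $\varphi:V_m\to V_\ell$ with $\varphi([v])=\ind_\ell(v)$ for $v\in\add m$. Let $n$ be rigid, with an $m$-resolution $v_1\to v_0\to n$. For each $u\in\add\ell$,
\[
\langle[u],\ind_\ell(n)\rangle=\chi(u,n)=\chi(u,v_0)-\chi(u,v_1)=\langle[u],\varphi(\ind_m(n))\rangle.
\]
The form is non-degenerate by (i), so $\ind_\ell(n)=\varphi(\ind_m(n))$.

Hence $\varphi$ maps $B^m(p)$ onto $B^\ell(p)$ for each $p\in\mrig\cC$. It maps the coordinate hyperplanes of $V_m$ to the {\em walls} of $B^\ell(m)$, that is, the spans of its facets. By Lemma \ref{lem:sign}, no wall of $B^\ell(m)$ meets the interior of any $B^\ell(p)$.

Let $\cH^\ell$ be the set of all walls of all the cones $B^\ell(m)$. The interior of each cone avoids these hyperplanes, and its boundary lies in their union. So each cone is a closed chamber of $\cH^\ell$. Every chamber occurs by Lemma \ref{lem:cover}, and the chambers are simplicial by Lemma \ref{lem:wall}(i).
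\end{proof}

\section{Example: Cluster categories of Dynkin type}

The cluster category of a Dynkin quiver has finitely many indecomposable objects up to isomorphism. So Theorem \ref{thm:faithful} applies to each of its Frobenius models satisfying Setup \ref{setup}.

In type $A_2$ there are five basic maximal rigid objects. Condition [hyper] fails, because a non-empty central arrangement has an even number of chambers. In \cite[sec.\ 12]{JY}, the vertex groups of $\cG_\cC$ are computed to be $\langle a,b\mid aba=bab\rangle$, and the algebras $A_m$ for the Frobenius model of \cite{JKS} are identified with a dimer algebra from \cite{BKM}. Theorem \ref{thm:faithful} therefore embeds the braid group on three strands in the derived Picard group of this dimer algebra.

\begin{thebibliography}{BHIT}

\bibitem[AIR]{AIR} T.~Adachi, O.~Iyama, and I.~Reiten, {\em $\tau$-tilting theory}, Compos. Math. {\bf 150} (2014), 415--452.

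\bibitem[AM]{AM} T.~Aihara and Y.~Mizuno, {\em Classifying tilting complexes over preprojective algebras of Dynkin type}, Algebra Number Theory {\bf 11} (2017), 1287--1315.

\bibitem[As]{As} S.~Asai, {\em The wall-chamber structures of the real Grothendieck groups}, Adv. Math. {\bf 381} (2021), 107615.

\bibitem[Au]{Au} J.~August, {\em The tilting theory of contraction algebras}, Adv. Math. {\bf 374} (2020), 107372.

\bibitem[BKM]{BKM} K.~Baur, A.~King, and B.~Marsh, {\em Dimer models and cluster categories of Grassmannians}, Proc. London Math. Soc. (3) {\bf 113} (2016), 213--260.

\bibitem[BT]{BT} C.~Brav and H.~Thomas, {\em Braid groups and Kleinian singularities}, Math. Ann. {\bf 351} (2011), 1005--1017.

\bibitem[BHIT]{BHIT} T.~Br\"ustle, S.~Hermes, K.~Igusa, and G.~Todorov, {\em Semi-invariant pictures and two conjectures on maximal green sequences}, J. Algebra {\bf 473} (2017), 80--109.

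\bibitem[DK]{DK} R.~Dehy and B.~Keller, {\em On the combinatorics of rigid objects in 2-Calabi--Yau categories}, Int. Math. Res. Not. (2008), rnn029.

\bibitem[D]{D} P.~Deligne, {\em Les immeubles des groupes de tresses g\'en\'eralis\'es}, Invent. Math. {\bf 17} (1972), 273--302.

\bibitem[DIJ]{DIJ} L.~Demonet, O.~Iyama, and G.~Jasso, {\em $\tau$-tilting finite algebras, bricks, and $g$-vectors}, Int. Math. Res. Not. (2019), 852--892.

\bibitem[G]{G} F.~A.~Garside, {\em The braid group and other groups}, Quart. J. Math. Oxford (2) {\bf 20} (1969), 235--254.

\bibitem[Hi]{Hi} N.~Hiramae, {\em $\tau$-tilting finiteness of group algebras over generalized symmetric groups}, arXiv:2405.10726.

\bibitem[HW]{HW} Y.~Hirano and M.~Wemyss, {\em Faithful actions from hyperplane arrangements}, Geom. Topol. {\bf 22} (2018), 3395--3433.

\bibitem[JKS]{JKS} B.~T.~Jensen, A.~King, and X.~Su, {\em A categorification of Grassmannian cluster algebras}, Proc. London Math. Soc. (3) {\bf 113} (2016), 185--212.

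\bibitem[JY]{JY} P.~J\o rgensen and M.~Yakimov, {\em Green groupoids of 2-Calabi--Yau categories, derived Picard actions, and hyperplane arrangements}, arXiv:1910.05560.

\bibitem[K]{K} B.~Keller, {\em On the construction of triangle equivalences}, in ``Derived equivalences for group rings'', Lecture Notes in Math. {\bf 1685}, Springer, 1998, 155--176.

\bibitem[MY]{MY} Y.~Mizuno and D.~Yang, {\em Derived preprojective algebras and spherical twist functors}, arXiv:2407.02725.

\bibitem[Pa]{Pa} Y.~Palu, {\em Grothendieck group and generalized mutation rule for 2-Calabi--Yau triangulated categories}, J. Pure Appl. Algebra {\bf 213} (2009), 1438--1449.

\bibitem[Pl]{Pl} P.-G.~Plamondon, {\em Generic bases for cluster algebras from the cluster category}, Int. Math. Res. Not. (2013), 2368--2420.

\bibitem[QW]{QW} Y.~Qiu and J.~Woolf, {\em Contractible stability spaces and faithful braid group actions}, Geom. Topol. {\bf 22} (2018), 3701--3760.

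\bibitem[R]{R} J.~Rickard, {\em Derived equivalences as derived functors}, J. London Math. Soc. (2) {\bf 43} (1991), 37--48.

\bibitem[ST]{ST} P.~Seidel and R.~Thomas, {\em Braid group actions on derived categories of coherent sheaves}, Duke Math. J. {\bf 108} (2001), 37--108.

\bibitem[ZZ]{ZZ} Y.~Zhou and B.~Zhu, {\em Maximal rigid subcategories in 2-Calabi--Yau triangulated categories}, J. Algebra {\bf 348} (2011), 49--60.

\end{thebibliography}

\end{document}
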